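\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\def\frat#1{{\bf \Phi}(#1)}
\def\cQ{\mathcal{Q}}

\begin{document}

\title{On Huppert's $\rho$-$\sigma$ conjecture for blocks of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a $p$-block $B$ of a finite group, let $\rho(B)$ be the set of primes dividing the degree of some irreducible character in $B$, and let $\sigma(B)$ be the largest number of primes dividing one such degree. We prove that $|\rho(B)|\leq 2\sigma(B)$ for every block of every finite solvable group. Thus the inequality that Huppert conjectured for the set of all irreducible characters holds inside each block, where it is best possible. We also show that the complement of the degree graph of such a block is bipartite once at most two vertices are removed.
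\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in Character Theory is that the primes dividing the character degrees of a finite group $G$ cannot be spread thinly among those degrees. Write $\rho(G)$ for the set of these primes, and $\sigma(G)$ for the largest number of them that divide a single degree. Huppert's \emph{$\rho$-$\sigma$ conjecture}, one of the central problems of the subject (see \cite{Mo}), predicts that $|\rho(G)|\leq 2\sigma(G)$ when $G$ is solvable. After work of D. Gluck and O. Manz (\cite{GM}), the bound $3\sigma(G)+2$ was obtained by Manz and T.R. Wolf (\cite{MW0}), and it was lowered to $3\sigma(G)$ in \cite{ADP} and \cite{LY}.

The same phenomenon is visible in the \emph{degree graph} $\Delta(G)$, which has vertex set $\rho(G)$ and joins two primes when their product divides a degree. For solvable groups, P.P. P\'alfy (\cite{Pa}) proved that the complement of $\Delta(G)$ has no triangles, and by \cite{ACDKP} it has no odd cycles at all. The finite groups for which an odd cycle does occur are determined in \cite{ACDPS}.

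The present paper asks whether these constraints are already at work inside a single Brauer block. For a $p$-block $B$ of $G$, we define $\rho(B)$, $\sigma(B)$ and $\Delta(B)$ as above, using only the characters in $\irr B$. The graph of a block was introduced by A. Moret\'o and L. Sanus (\cite{MS}), and the principal blocks with $\sigma(B)\leq 1$ were described by J.M. Mart\'{\i}nez (\cite{Ma}). Our main result gives the optimal inequality for all blocks of solvable groups.

\begin{ThmA}
Let $G$ be a finite solvable group, $p$ a prime, and $B$ a $p$-block of $G$. Then $|\rho(B)|\leq 2\sigma(B)$.
\end{ThmA}

The bound is attained by the unique $2$-block of ${\rm Sym}(4)$. More generally, if $q$ and $2^q-1$ are primes, then the affine semilinear group ${\rm A}\Gamma{\rm L}_1(2^q)$ has a unique $2$-block, with degrees $1$, $q$ and $2^q-1$, and equality holds for any direct product of such groups in which the pairs $\{q,2^q-1\}$ are disjoint. A solvable group with $\oh{p'}G=1$ has only one $p$-block, so Theorem~A includes Huppert's inequality for these groups. It does not include that inequality for all solvable groups, because $\irr G$ need not be a block for any prime.

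Apart from at most two primes, the proof gives more precise information.

\begin{ThmB}
Let $B$ be a $p$-block of a finite solvable group. There exist a set $\rho_0\subseteq\{2,3,p\}$ with $|\rho_0|\leq 2$, and a finite non-empty list of characters in $\irr B$ (repetitions allowed), such that every prime in $\rho(B)\setminus\rho_0$ divides the degrees of at least half of the characters in the list. In particular, every odd cycle in the complement of $\Delta(B)$ has a vertex in $\rho_0$.
\end{ThmB}

We do not know whether the complement of $\Delta(B)$ is always bipartite.

Fong's theory turns both statements into problems about the characters lying over a fixed character $\lambda$ of a central subgroup, that is, about projective degrees. For arbitrary sets of projective degrees, $|\rho|$ is not bounded in terms of $\sigma$ (Example~\ref{relative}). What a block provides in addition is a faithful module in characteristic $p$. As in \cite{GM} and \cite{MW0}, most primes are then found in the size of an orbit on this module, the main exception being the primes that arise from field automorphisms. For ordinary characters these are recovered from the zero vector, through the action of the field automorphisms on the characters of a torus. In a block this can fail completely, since $\lambda$ may be fully ramified with respect to the torus.

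The key observation is that it cannot fail for two vectors whose supports differ in a single coordinate: the two tori involved would differ by a cyclic group carrying a non-degenerate alternating form (Lemma~\ref{flip}). We therefore choose the supports at random and average. The orbits that we need are constructed in Section~3, and the averaging is carried out in Section~4. One extremal configuration, involving a normal non-abelian Sylow $p$-subgroup, is treated in Section~5, and Theorems A and B are proved in Section~6.

\section{Preliminaries}

All groups and modules are finite. We write $\pi(n)$ for the set of prime divisors of $n$, and $\pi(G)$ for $\pi(|G|)$. Clifford Theory, Gallagher's Theorem and the standard facts on character extensions and coprime actions (see \cite{Is}) are used without further mention.

If a group $X$ acts on a set, we say that a point \emph{detects} the prime $q$ when $q$ divides the size of its orbit; equivalently, no Sylow $q$-subgroup of $X$ fixes it. A prime detected under a normal subgroup of $X$ is also detected under $X$. In particular, every non-zero vector of a faithful irreducible $X$-module detects all the primes in $\pi(\fit X)$.

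\begin{lemma}\label{coprime}
Let the abelian group $Q$ act coprimely on the abelian group $X$. Then there exists $x\in X$ with $\cent Qx=\cent QX$.
\end{lemma}

\begin{proof}
The elements of square-free order in $X$ form a direct product of irreducible $Q$-modules, whose centralizer in $Q$ is $\cent QX$. Take $x$ with a non-trivial component in each of them.
\end{proof}

For a finite field $W$, we denote by $\Gamma(W)$ the group of maps $x\mapsto ax^{\varphi}$ with $a\in W^\times$ and $\varphi\in{\rm Aut}(W)$, and by $\Gamma_0(W)$ its subgroup of multiplications. A subgroup $Q$ of $\Gamma(W)$ with $Q\cap\Gamma_0(W)=1$ is cyclic and, by Hilbert's Theorem~90, it fixes exactly $|W|^{1/|Q|}$ vectors.

The following facts on primitive groups are taken from Y. Yang's paper \cite[Theorems 2.2 and 3.1, Lemmas 2.4 and 2.10]{Y}; for (a), see also \cite[Corollary~2.3]{MW}.

\begin{theorem}\label{structure}
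Let $W$ be a faithful primitive module over ${\rm GF}(p)$ for the solvable group $K$. Then $K$ has commuting normal subgroups $T$ and $E$, where $T$ is cyclic and fixed-point free on $W$, the group $E$ is a (possibly trivial) direct product of extraspecial groups for distinct primes, and $E\cap T=\zent E$. Set $e^2=|E/\zent E|$, $F=ET$ and $C=\cent KT$, and let $t=p^n$ be the order of an irreducible $T$-submodule of $W$. Then $C/F$ acts faithfully and completely reducibly on $E/\zent E$, the group $K/C$ is cyclic of order dividing $n$, and $|W|=t^{eb}$ for some integer $b$. Moreover, the following hold.
\begin{enumeratei}
\item If $e=1$, then $C=T$, and $W$ has a field structure for which $K\leq\Gamma(W)$ and $K\cap\Gamma_0(W)=T$.
\item If $e\notin\{1,2,3,4,8,9,16\}$, then $K$ has a regular orbit on $W$.
\item Let $g\in K$ have prime order $q$. If $g\notin C$, then $|\cent Wg|=|W|^{1/q}$. If $g\in C\setminus F$, $q\geq5$ and $q\nmid e$, then $|\cent Wg|\leq t^{\lfloor e/3\rfloor b}$.
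\item The order of $C/F$ and the number $\nu$ of its elements of prime order larger than $3$ are bounded as follows.
\[
\begin{array}{c|cccccc}
e&2&3&4&8&9&16\\ \hline
|C/F|\leq&6&24&72&6^4&1152&24\cdot 6^4\\
\nu\leq&0&0&4&6&64&24
\end{array}
\]
\end{enumeratei}
\end{theorem}

We also need two results on permutation groups, and the Gluck--Wolf Theorem for the prime $2$.

\begin{theorem}\label{colour}
Let $S$ be a solvable permutation group on a set $\Omega$.
\begin{enumeratei}
\item {\rm (\cite{Gl}, \cite[Theorem 5.6]{MW})} If $S$ is primitive and $|\Omega|>9$, then $S$ has a regular orbit on the subsets of $\Omega$.
\item {\rm (\cite[Proposition 1]{CD}, \cite[Proposition 2.2]{ADP})} There is an ordered partition of $\Omega$ into three possibly empty parts which detects every prime in $\pi(S)$.
\end{enumeratei}
\end{theorem}

\begin{theorem}[\cite{GW}]\label{GW}
Let $N$ be a normal subgroup of the solvable group $G$, and let $\theta\in\irr N$. If $G/N$ has non-abelian Sylow $2$-subgroups, then some $\chi\in\irr{G\mid\theta}$ has even degree.
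\end{theorem}

\section{About orbit sizes}

In this section we look for vectors that detect as many primes as possible, starting with primitive modules.

\begin{lemma}\label{primitive}
With the notation of Theorem~\ref{structure}, assume $e>1$.
\begin{enumeratei}
\item Some non-zero $w\in W$ detects every prime in $\pi(K)$, with the possible exception of $3$ if $e\in\{2,4,8,16\}$, and of $2$ if $e\in\{3,9\}$.
\item If $\pi(K)=\{2,3\}$, $e$ is a power of $2$ and $p\geq5$, then some vector detects $3$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(a) By Theorem~\ref{structure}(b), we can assume $e\in\{2,3,4,8,9,16\}$. Every non-zero vector detects the primes in $\pi(F)$, which include the prime dividing $e$. So we only consider the primes $q\geq5$ in $\pi(K)\setminus\pi(F)$. As $|T|$ divides $t-1$, the number $t$ is odd if $e$ is even, and $t\geq4$ if $3$ divides $e$.

Consider first those $q$ that divide $|C|$. Two subgroups of order $q$ of $C$ with the same image in $C/F$ are conjugate under $F$, and they centralize $T$. Hence, taking all these primes together, there are at most $\nu e^2/4$ such subgroups. By Theorem~\ref{structure}(c), the proportion of the non-zero vectors that are fixed by one of them is at most
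\[
\frac{\nu e^2}{4}\cdot\frac{t^{\lfloor e/3\rfloor b}-1}{t^{eb}-1}.
\]
This is $0$ for $e\leq3$, and for $e=4,8,9,16$ it is at most $16/40$, $96/3^6$, $1296/4^6$, $1536/3^{11}$ respectively. In all cases it is at most $2/5$.

Now let $q\nmid|C|$, and let $g\in K$ have order $q$. Then $q$ divides $n$, so $t\geq2^5$, and $t\geq3^5$ if $e$ is even. All subgroups of order $q$ are $C$-conjugate to $\langle g\rangle$, so their number is at most $ct$, where $c$ is the index of $\cent{C/T}g$ in $C/T$. If $e\leq3$, then $g$ centralizes $E/\zent E$, because $|{\rm GL}_2(e)|$ is a $\{2,3\}$-number; hence $g$ centralizes $C/F$ as well, and $c=1$. If $e\geq4$, then $c\leq e^2|C/F|$. Using Theorem~\ref{structure}(d), we get $c\leq t^{4e/5-3/2}$ in every case. Thus the proportion of the non-zero vectors that are fixed by an element of order $q$ is at most $ct\,|W|^{-4/5}\leq t^{-1/2}$. There are at most $n/5$ primes of this kind, and $(n/5)2^{-n/2}<1/5$ for $n\geq5$.

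Therefore some non-zero vector is fixed by none of the subgroups considered, and it detects all the required primes.

(b) We can assume that $\fit K$ is a $2$-group. Let $g$ be an element of order $3$ in $\oh{2,3}K$. As $T$ is a cyclic $2$-group, $g$ lies in $C\setminus F$. We have $[\fit K,g]\leq\fit K\cap C=F$, the equality holding because $E/\zent E$ is a completely reducible $C$-module in characteristic $2$. Hence $g$ has at most $e^2$ conjugates under $\fit K$.

The subgroup $[E/\zent E,g]$ is non-trivial and non-degenerate for the commutator form, so its preimage in $E$ contains an element $x$ of order $4$. Modulo $\zent E$ we have $[x,g]=x^{g^2}$, hence $[x,g]^2$ acts on $W$ as $-1$. Since $[x,g]\in\langle g,g^x\rangle$, we get $\cent Wg\cap\cent W{g^x}=0$, and so $|\cent Wg|\leq|W|^{1/2}$. If no vector detects $3$, then every vector is fixed by an $\fit K$-conjugate of $g$, whence $|W|\leq e^4$. This contradicts $|W|\geq5^e$.
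\end{proof}

\begin{lemma}\label{subsets}
Let $S$ be a transitive solvable permutation group on $\Omega$, with $|\Omega|>1$. There exist non-empty subsets $J$, $J'$ of $\Omega$, differing in exactly one point, such that one of the following holds.
\begin{enumeratei}
\item $J$ detects every prime in $\pi(S)$.
\item $J$ detects every prime in $\pi(S)$ except one prime $q$, and both $J$ and $J'$ detect a prime $r$, where $(q,r)$ is $(2,3)$, $(2,5)$, $(2,7)$ or $(3,2)$. In the last two cases, $42$ divides $|S|$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a system of minimal blocks of imprimitivity of size $d>1$ (possibly $\Sigma=\{\Omega\}$). Let $S_0$ be the kernel of the action on $\Sigma$, and let $D$ be the primitive group induced on some $\Delta\in\Sigma$. If $D$ has a regular orbit on the subsets of $\Delta$, take $\Delta_0\subset\Delta$ in such an orbit. Otherwise $d\in\{3,4,5,7,8,9\}$, and we take any $\Delta_0\subset\Delta$ of size $2$.

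Let us see which primes in $\pi(D)$ may be missed by $\Delta_0$ in the second case. For $d\in\{3,5\}$, only $2$ can be missed. For $d=4$, the orbit of $\Delta_0$ has size $6$. For $d=7$, the proper transitive subgroups of ${\rm AGL}_1(7)$ have a regular orbit on subsets, so $|D|=42$ and the orbit has size $21$. For $d=8$, we have $|D|\in\{56,168\}$ and the orbit has size $28$. For $d=9$, the group $D$ fixes none of the four directions of the affine plane, so the orbit has size $18$ or $36$. Thus at most one prime $q$ is missed, and then $(q,d)$ is $(2,3)$, $(2,5)$, $(2,7)$ or $(3,8)$.

Apply Theorem~\ref{colour}(b) to $S/S_0$ acting on $\Sigma$, and number the parts $\Sigma_1,\Sigma_2,\Sigma_3$ so that $\Sigma_1\neq\emptyset$. Let $J$ meet each member of $\Sigma_1$ in a translate of $\Delta_0$, contain the members of $\Sigma_2$, and avoid those of $\Sigma_3$. The stabilizer of $J$ preserves the three parts, so $J$ detects every prime in $\pi(S/S_0)$. For any other prime, a Sylow subgroup of $S$ lies in $S_0$ and induces a Sylow subgroup of $D$ on $\Delta$; so $J$ detects that prime if $\Delta_0$ does.

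If (a) holds, then any non-empty $J'$ differing from $J$ in one point will do. Otherwise $J$ misses only the prime $q$ above, $|\Delta_0|=2$ and $S_0\neq1$. We obtain $J'$ by removing from $J$ a point that lies in a member of $\Sigma_1$. The group $\fit{S_0}$ induces on each block a non-trivial nilpotent normal subgroup of a primitive group, that is, a regular $r$-group, where $r$ is the prime dividing $d$. Both $J$ and $J'$ meet some block in a proper non-empty subset, so they detect $r$.
\end{proof}

For the rest of this section, $V$ is a faithful irreducible module over ${\rm GF}(p)$ for a solvable group $L$. We fix a decomposition $V=W_1\oplus\cdots\oplus W_k$, permuted transitively by $L$, such that the stabilizer of $W_i$ induces a primitive group $K_i$ on it. We call the $W_i$ the \emph{coordinates} of $V$, and the \emph{support} of a vector is the set of indices at which it is non-zero. Let $S$ be the permutation group induced on the coordinates, and $L_0$ the kernel of this action. We use the notation of Theorem~\ref{structure} for $K=K_1$ and $W=W_1$, and we transport $T$ (and the field structure, if $e=1$) to each $W_i$ by means of $L$, writing $T_i$ for the image of $T$.

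Note that $\pi(L)=\pi(S)\cup\pi(K)$. A prime in $\pi(S)$ is detected by a vector if it is detected by its support. For $q\notin\pi(S)$, a Sylow $q$-subgroup of $L$ lies in $L_0$ and induces a Sylow $q$-subgroup of each $K_i$; so a vector detects $q$ if one of its components does.

We call $V$ \emph{semilinear} if $k=e=1$. If $e=1$, the \emph{Galois primes} of $V$ are the prime divisors of $|K|$ that divide neither $|T|$ nor $|S|$; if $e>1$, there are no Galois primes. If $q$ is a Galois prime, then a Sylow $q$-subgroup of $K$ acts non-trivially on $T$, because $\cent KT=T$.

Finally, we define the \emph{states} of $V$. If $V$ has Galois primes, a state is a subset $J$ of $\{1,\dots,k\}$, and it \emph{yields} the primes that are detected by all vectors with support $J$. If $V$ has no Galois primes, a state is a vector, and it \emph{yields} the primes that it detects, together with the prime $2$ if $L$ has non-abelian Sylow $2$-subgroups. Given two states, a prime is \emph{sure} if both yield it. A prime in $\pi(L)$ is \emph{lost} if it is not a Galois prime and neither state yields it.

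\begin{proposition}\label{states}
The module $V$ has two (not necessarily distinct) states, which differ in exactly one coordinate if $V$ has Galois primes, such that the following hold.
\begin{enumeratei}
\item If $V$ is semilinear, then no prime is lost, and one of the states yields all the primes in $\pi(T)$.
\item If $V$ is not semilinear, then some prime is sure and at most one prime is lost. A lost prime is $2$ or $3$; if $3$ is lost, then $2$ is sure.
\item If a prime is lost and $p\nmid|L|$, then at least two primes are sure.
\end{enumeratei}
\end{proposition}

\begin{proof}
If $V$ is semilinear, take a non-zero vector and the zero vector, or their supports if $V$ has Galois primes. In the remaining cases both states will be non-zero, so the primes in $\pi(\fit L)\neq\emptyset$ will be sure.

Assume that $V$ has a Galois prime $s$ and that $k>1$. We take the sets $J$, $J'$ of Lemma~\ref{subsets}. Then $J$ yields all the non-Galois primes in $\pi(L)$, except possibly the prime $q$ of part (b) of that lemma. In this case $r$ is sure, and it remains to find a second sure prime. A Sylow $s$-subgroup $X$ of $K$ acts non-trivially on the Sylow $\ell$-subgroup of $T$ for some prime $\ell\equiv1\pmod s$. The group induced by $L_0$ on $W$ is normal in $K$ and contains $X$, so its derived subgroup contains $[T,X]$. Hence $\ell$ divides the order of the abelian normal subgroup $L_0'$ of $L$, and $\ell$ is sure. Since $|S|$ is even, $s$ is odd and $\ell\geq7$. If $\ell=r$, then $r=7$ and $s=3$, whereas $3$ divides $|S|$. So $\ell\neq r$, as wanted.

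Assume now that $V$ has no Galois primes. Let $w\in W$ be as in Lemma~\ref{primitive}(a) if $e>1$, and any non-zero vector if $e=1$. Let $J$ be as in Lemma~\ref{subsets} if $k>1$, and $J=\{1\}$ otherwise. Let $a\in V$ have support $J$, with all its non-zero components in the $L$-orbit of $w$. Then $a$ detects every prime in $\pi(L)$, except possibly one prime in $\pi(S)$ missed by $J$, and one prime outside $\pi(S)$ missed by $w$. If both exceptions occur, then $|S|$ is even, so they are $2$ and $3$ in this order. Then $e$ is even, $L$ has non-abelian Sylow $2$-subgroups, and $a$ yields $2$ after all. Hence $a$ yields every prime in $\pi(L)$ with at most one exception $q\in\{2,3\}$. Moreover, if $q=3$, then $|S|$ or $e$ is even, so $2\in\pi(L)$.

If there is such an exception and some vector detects it, we take this vector as the second state, and no prime is lost. Otherwise we take $a$ twice, so that every prime in $\pi(L)$ which is not lost is sure. This proves (b).

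As for (c), let $q$ be lost, so that no vector detects it, and let $p\nmid|L|$. If $q=2$, then $p$ is odd, and an involution of $L$ maps some $v\neq0$ to $-v$. The orbit of $v$ is then closed under negation, so it has even size, a contradiction. Hence $q=3$ and $p\geq5$, and it suffices to show that $\pi(L)\neq\{2,3\}$. Assume the contrary. Then $42\nmid|S|$, so $3$ is not missed by $J$. It follows that $3\nmid|S|$ and that $e>1$ is a power of $2$. Now Lemma~\ref{primitive}(b) provides a vector detecting $3$, a contradiction.
\end{proof}

\section{About Galois primes}

Throughout this section, $H$ is a solvable group, $Z$ is a central subgroup of $H$ with a faithful linear character $\lambda$, and $U$ is a faithful completely reducible module over ${\rm GF}(p)$ for $\overline H=H/Z$. We set $G=U\rtimes H$ and $\pi=\pi(\overline H)$. We write the dual module $\irr U$ additively, as a sum $V_1\oplus\cdots\oplus V_m$ of irreducible modules, and we denote by $L_j$ the group induced on $V_j$. For each $V_j$ we fix coordinates as in Section~3.

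Let $\cQ$ be the set of those $q\in\pi$ that are Galois primes of every $V_j$ with $q\in\pi(L_j)$. Let $\{W_i\mid i\in I\}$ be the set of all coordinates of all the $V_j$ that have Galois primes. Let $D$ consist of the elements of $\overline H$ that stabilize each of these $W_i$ and act trivially on the remaining $V_j$. Then $D$ is normal in $\overline H$, it embeds in $\prod_{i\in I}\Gamma(W_i)$, and its index is a $\cQ'$-number. Set $A=D\cap\prod_{i\in I}T_i$. This is an abelian normal $\cQ'$-subgroup of $\overline H$, and $D/A$ is abelian. Let $Q$ be a Hall $\cQ$-subgroup of $D$. Then $Q$ is abelian and $AQ$ is normal in $\overline H$. We write $Q_q$ for the Sylow $q$-subgroup of $Q$, and we use a hat for preimages in $H$.

For $i\in I$, let $\Gamma_i$ be the Hall $\cQ'$-subgroup of $\Gamma_0(W_i)$, so that $T_i\leq\Gamma_i$. For $J\subseteq I$, set $\Gamma_J=\prod_{i\in J}\Gamma_i$, and let $A_J$ and $Y_J$ be the kernel and the cokernel of the natural map $A\to\Gamma_J$. The formula
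\[
\beta(xZ,yZ)=\lambda([x,y])\qquad(x,y\in\widehat A)
\]
defines a $Q$-invariant alternating bicharacter on $A$. Its restriction to $A_J$ has radical $R_J=\zent{\widehat{A_J}}/Z$. We say that $J$ \emph{activates} the prime $q\in\cQ$ if $Q_q$ acts non-trivially on $Y_J$ or on $R_J$.

\begin{lemma}\label{flip}
Let $q\in\cQ$, and let $i\in I$ be such that $Q_q$ acts non-trivially on $W_i$. If $J\subseteq I\setminus\{i\}$, then $J$ or $J'=J\cup\{i\}$ activates $q$.
\end{lemma}

\begin{proof}
Assume the contrary. Since $Q_q$ centralizes $Y_{J'}$, the group $[A,Q_q]$ maps onto $[\Gamma_{J'},Q_q]=[\Gamma_J,Q_q]\times[\Gamma_i,Q_q]$. Therefore $X=[A_J,Q_q]=A_J\cap[A,Q_q]$ maps onto $[\Gamma_i,Q_q]$, with kernel $X_0=[A_{J'},Q_q]$. The group $[\Gamma_i,Q_q]$ is cyclic, and it is non-trivial because $Q_q$ acts non-trivially on $T_i$.

By the invariance of $\beta$, the decomposition $A_J=\cent{A_J}{Q_q}\times X$ is orthogonal. So the radical of $\beta$ on $X$ is $R_J\cap X=[R_J,Q_q]=1$. In the same way, $\beta$ is non-degenerate on $X_0$. Hence $X$ is the orthogonal direct product of $X_0$ and a subgroup $X_1\simeq X/X_0$, on which $\beta$ is again non-degenerate. But $X_1$ is a non-trivial cyclic group and $\beta$ is alternating, a contradiction.
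\end{proof}

The next lemma shows that all the activated primes can be realized together with the primes yielded by the states.

\begin{lemma}\label{realize}
Choose a state for each $V_j$, and let $J\subseteq I$ be the union of the states of those $V_j$ that have Galois primes. Then there exists $\chi\in\irr{G\mid\lambda}$ whose degree is divisible by every prime yielded by one of the chosen states, and by every prime activated by $J$.
\end{lemma}

\begin{proof}
The group induced by $Q$ on $W_i$ meets $\Gamma_0(W_i)$ trivially, so $Q$ fixes a vector $u\in\bigoplus_{i\in I}W_i$ with support $J$. By Lemma~\ref{coprime}, choose $y\in Y_J$ with $\cent Qy=\cent Q{Y_J}$. By coprimality, $y$ has a preimage $\gamma\in\Gamma_J$ centralized by $\cent Qy$. Let $v$ be the sum of $u\gamma$ and of the vectors chosen as states for the $V_j$ without Galois primes. The stabilizer of $v$ in $A$ is $A_J$. If $g\in Q$ stabilizes the $A$-orbit of $v$, then $g$ fixes $y$, because $\Gamma_J$ acts semiregularly on the vectors with support $J$. In this case $g$ centralizes $Y_J$ and fixes $v$.

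Set $X=\zent{\widehat{A_J}}$. As $Q$ centralizes $Z$ and acts coprimely on $X/Z$, we have $X=\cent XQ\times[X,Q]$ with $Z\leq\cent XQ$. By Lemma~\ref{coprime}, $\lambda$ has an extension to $X$ whose stabilizer in $Q$ is $\cent Q{R_J}$. Let $\mu\in\irr{\widehat{A_J}}$ lie over this extension. Set $N=U\widehat A\trianglelefteq G$, and let $\tilde v$ be the extension of $v$ to $U\widehat{A_J}$ that is trivial on $\widehat{A_J}$. Then $\theta=(\tilde v\mu)^N$ is irreducible and lies over $\lambda$.

If $g\in Q$ fixes $\theta$, then it stabilizes the $A$-orbit of $v$, so it centralizes $Y_J$ and fixes $v$. By the Clifford Correspondence it then fixes $\mu$, and so it centralizes $R_J$. Hence every prime activated by $J$ divides the size of the orbit of $\theta$ under the normal subgroup $N\widehat Q$ of $G$. It follows that every $\chi\in\irr{G\mid\theta}$ has degree divisible by these primes, and also by the primes detected by $v$.

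It remains to account for the prime $2$, when some $V_j$ has no Galois primes and $L_j$ has non-abelian Sylow $2$-subgroups. In this case $L_j$ is a quotient of $G/N\simeq\overline H/A$, and Theorem~\ref{GW} allows us to choose $\chi$ of even degree.
\end{proof}

For each $V_j$ we now fix two states as in Proposition~\ref{states}. There are $2^m$ ways of selecting one of the two for every $j$, and for each selection $\omega$ we fix a character $\chi_\omega$ as in Lemma~\ref{realize}. For $q\in\pi$, let $f(q)$ be the proportion of the selections $\omega$ such that $q$ divides $\chi_\omega(1)$, and set
\[
f=\sum_{q\in\pi}f(q).
\]
Thus $f$ is the average number of primes of $\pi$ dividing $\chi_\omega(1)$, and some $\chi_\omega(1)$ is divisible by at least $f$ of them.

\begin{theorem}\label{average}
The following conclusions hold.
\begin{enumeratei}
\item We have $f(q)\geq1/2$ for all $q\in\pi$, with at most one exception, which lies in $\{2,3\}$. There is no exception if all the $V_j$ are semilinear.
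\item We have $f\geq|\pi|/2$.
\item If $p\notin\pi$ and some $V_j$ is not semilinear, then $f\geq(|\pi|+1)/2$.
\end{enumeratei}
\end{theorem}

\begin{proof}
Let $q\in\cQ$, and choose $j$ with $q\in\pi(L_j)$. The two states of $V_j$ differ in a single coordinate, and $Q_q$ acts non-trivially on it. Pair off the selections that differ only at $j$. By Lemma~\ref{flip}, at least one member of each pair activates $q$, so $f(q)\geq1/2$.

If $q\in\pi\setminus\cQ$, then $q$ is a non-Galois prime in $\pi(L_j)$ for some $j$, and $f(q)\geq1/2$ unless $q$ is lost for $V_j$. Also, $f(q)=1$ if $q$ is sure for some $V_j$. A lost prime is $2$ or $3$, and whenever $3$ is lost the prime $2$ is sure. This proves (a).

If there is no exception in (a), then (b) is clear, and in (c) a sure prime contributes the additional $1/2$. If there is an exception, then it is lost for some $V_j$. Proposition~\ref{states} provides a sure prime, which makes up for the loss; it provides two of them if $p\notin\pi$.
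\end{proof}

\section{A special case}

Theorem~\ref{average} leaves open one situation in which the prime $p$ needs separate attention. It concerns ordinary characters only.

\begin{proposition}\label{special}
Let $G=P\rtimes H$ be a solvable group, where $P$ is a non-abelian Sylow $p$-subgroup and $H$ acts faithfully on $P$. Assume that $\irr{P/\frat P}$ is a direct sum of semilinear $H$-modules $V_1,\dots,V_m$. Then $2\sigma(G)\geq|\pi(H)|+1$.
\end{proposition}

\begin{proof}
Set $\pi=\pi(H)$ and $\sigma=\sigma(G)$, and assume $2\sigma\leq|\pi|$. Let $K_j\leq\Gamma(V_j)$ be the group induced on $V_j$, and $T_j=K_j\cap\Gamma_0(V_j)$. Set $\tau_j=\pi(T_j)$ and $\gamma_j=\pi(K_j)\setminus\tau_j$, and let $\tau$ and $\gamma$ be the unions of the $\tau_j$ and of the $\gamma_j$ respectively. We reach a contradiction in four steps.

\medskip
\noindent{\bf (a)} {\sl The sets $\tau_j$ are pairwise disjoint, $\tau\cap\gamma=\emptyset$ and $|\tau|=|\gamma|=\sigma$. Moreover, $T=\prod_jT_j$ is a cyclic normal subgroup of $H$.}

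Apply Theorem~\ref{average} to $G/\frat P$, with $Z=1$. A prime $\ell$ lying in two of the $\tau_j$ would have $f(\ell)\geq3/4$, whence $\sigma\geq f>|\pi|/2$. So the $\tau_j$ are disjoint.

A vector with all its components non-zero detects every prime in $\tau$, so $|\tau|\leq\sigma$. Since $H$ is metabelian, $H/\fit H$ is abelian. It acts faithfully and completely reducibly on $\irr{\fit H/\frat H}$, hence with a regular orbit, and $|H:\fit H|$ is a character degree of $H$. Every prime in $\gamma$ divides this index, so $|\gamma|\leq\sigma$. As $\pi=\tau\cup\gamma$, we get $\tau\cap\gamma=\emptyset$ and $|\tau|=|\gamma|=\sigma$. Now a prime in $\tau_j$ divides no $|K_i|$ with $i\neq j$. So, regarding $H$ as a subgroup of $\prod_jK_j$, we have $T_j\leq H$, and (a) follows.

\medskip
For $\theta\in\irr P$, let $H_\theta$ and $T_\theta$ be its stabilizers in $H$ and in $T$; note that $T_\theta\trianglelefteq H$. Take $\psi\in\irr{H_\theta}$ over a faithful linear character of $T_\theta$. Since $\theta$ extends to $PH_\theta$, the group $G$ has an irreducible character of degree $\theta(1)|H:H_\theta|\psi(1)$. Therefore
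\begin{equation}\label{degree}
\text{some degree of $G$ is divisible by each of }\ \theta(1),\ \ |T:T_\theta|,\ \ |H:\cent H{T_\theta}|.
\end{equation}

\medskip
\noindent{\bf (b)} {\sl The sets $\gamma_j$ are pairwise disjoint, and $|\gamma_j|=|\tau_j|$. If $q\in\gamma_j$ and $Q$ is a Sylow $q$-subgroup of $K_j$, then $|[T_j,Q]|>|V_j|^{1/2}$.}

Apply \eqref{degree} to a linear $\theta$ whose only zero component is the one in $V_j$. Then $T_\theta=T_j$, and we get $|\tau|-|\tau_j|+|\gamma_j|\leq\sigma$, that is, $|\gamma_j|\leq|\tau_j|$. Summing over $j$ and using $|\gamma|=|\tau|$, we obtain the first assertion.

A vector with all its components non-zero already detects $\sigma$ primes in $\tau$, so it does not detect $q$. Hence every vector of $V_j$ is fixed by one of the $|[T_j,Q]|$ conjugates of $Q$. Each of these fixes at most $|V_j|^{1/2}$ vectors, and the second assertion follows.

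\medskip
By (b) and \eqref{degree}, we get a degree divisible by $\sigma+1$ primes as soon as we find a non-linear $\theta\in\irr P$ with the following property:
\begin{equation}\label{good}
\begin{gathered}
\text{for each $j$, either $T_\theta\cap T_j=1$, or the Sylow $q$-subgroups of $K_j$}\\
\text{act non-trivially on $T_\theta\cap T_j$ for all $q\in\gamma_j$.}
\end{gathered}
\end{equation}
The second alternative certainly holds when $T_j\leq T_\theta$.

After factoring out a suitable normal subgroup of $G$ properly contained in $P'$, we can assume that $M=P'$ is minimal normal in $G$. Write $P/\frat P=U_1\times\cdots\times U_m$, with $U_j$ dual to $V_j$. Commutation induces an $H$-equivariant alternating bilinear map from $P/\frat P$ to $M$. Set $T^0=\cent TM$ and $T_j^0=T^0\cap T_j$. Every subgroup of $T$ is normal in $H$, so $T/T^0$ acts fixed-point freely on $M$. For each non-trivial $\eta\in\irr M$, choose a $T^0$-invariant $\theta_\eta\in\irr{P\mid\eta}$ (see \cite[Theorem 13.28]{Is}). It is non-linear, and its stabilizer in $T$ is $T^0$.

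\medskip
\noindent{\bf (c)} {\sl We can assume that, for some $i$, we have $[U_a,U_b]\neq1$ only for $a=b=i$. In particular, $T_j^0=T_j$ for $j\neq i$.}

If $T_j^0\in\{1,T_j\}$ for all $j$, then $\theta_\eta$ satisfies \eqref{good}. So let $1<T_i^0<T_i$, and let $[U_a,U_b]\neq1$, whence $[U_a,U_b]=M$. As $T_i$ acts non-trivially on $M$, we can assume $a=i$. If $b\neq i$, then a non-trivial $g\in T_i^0$ centralizes $U_b$ and $M$, while $[U_i,g]=U_i$. This forces $[U_i,U_b]=1$, which is not the case.

\medskip
\noindent{\bf (d)} {\sl The final contradiction.}

Assume first that the form $\eta([\,\cdot\,,\cdot\,])$ is non-degenerate on $U_i$ for every non-trivial $\eta$. Then $|M|\leq|U_i|^{1/2}$, by the argument familiar from semi-extraspecial groups (\cite{Be}): the Pfaffian is a form of degree $\frac12\dim U_i$ on $\irr M$ with no non-trivial zero, and the Chevalley--Warning Theorem applies. Let $Q$ be a Sylow $q$-subgroup of $K_i$, with $q\in\gamma_i$. If $Q$ centralizes $T_i^0$, then $[T_i,Q]\cap T^0=1$ and $|[T_i,Q]|<|M|\leq|V_i|^{1/2}$, against (b). Hence $\theta_\eta$ satisfies \eqref{good}.

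Otherwise, for some non-trivial $\eta$, the form has a radical $R\neq1$ in $U_i$. Let $\xi$ be a linear character of $P/\frat P$ that is non-trivial on $R$ and trivial on every $U_j$ with $j\neq i$, and set $\theta=\theta_\eta\xi$. Then $T_j\leq T_\theta\leq T^0$ for $j\neq i$. By (c), the preimage of $R$ in $P$ is contained in the centre of $\theta_\eta$. So an element of $T_i^0$ that fixes $\theta$ also fixes the restriction of $\xi$ to $R$, and it is trivial because $T_i^0$ acts fixed-point freely on $R$. Thus $T_\theta\cap T_i=1$, and $\theta$ satisfies \eqref{good}.
\end{proof}

\section{Proof of Theorem~A}

We first recall Fong's reduction, in the form that we need.

\begin{lemma}\label{Fong}
Let $B$ be a $p$-block of a solvable group $G$. There exist a positive integer $c$, a solvable group $G^*$ in which $Z=\oh{p'}{G^*}$ is central, and a faithful linear character $\lambda$ of $Z$, such that the degrees in $B$ are precisely the numbers $c\chi(1)$ with $\chi\in\irr{G^*\mid\lambda}$.
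\end{lemma}

\begin{proof}
Let $B$ cover $\theta\in\irr N$, where $N=\oh{p'}G$. By the Fong--Reynolds Theorem (\cite[Theorem 9.14]{Na}) and induction, we can assume that $\theta$ is $G$-invariant. Then $\irr B=\irr{G\mid\theta}$ by \cite[Theorem 10.20]{Na}. Replace $(G,N,\theta)$ by an isomorphic character triple $(G^*,Z,\lambda)$, with $Z$ central and $\lambda$ faithful (\cite[Theorem 11.28]{Is}). Since $\theta$ extends to the preimage of a Sylow $p$-subgroup of $G/N$, the $p$-part of $\lambda$ extends to $G^*$. Dividing by such an extension and factoring out the Sylow $p$-subgroup of $Z$, we can assume that $Z$ is a $p'$-group. Finally, $\oh{p'}{G^*/Z}\simeq\oh{p'}{G/N}=1$.
\end{proof}

We can now prove the main result, which we state again.

\begin{ThmA}
Let $G$ be a finite solvable group, $p$ a prime, and $B$ a $p$-block of $G$. Then $|\rho(B)|\leq 2\sigma(B)$.
\end{ThmA}

\begin{proof}
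Let $c$, $G^*$, $Z$ and $\lambda$ be as in Lemma~\ref{Fong}, and let $\rho$ be the set of primes dividing the degrees in $\irr{G^*\mid\lambda}$. A prime in $\rho(B)\setminus\rho$ divides $c$, and hence every degree in $B$. So it suffices to find $\chi\in\irr{G^*\mid\lambda}$ with $2|\pi(\chi(1))|\geq|\rho|$.

Set $P=\oh p{G^*}$, so that $\fit{G^*}=P\times Z$. Set also $\pi=\pi(G^*/\fit{G^*})$, $P_0=P\cap\frat{G^*}$ and $U=P/P_0$. By Gasch\"utz's Theorems (\cite[III.4.4, III.4.5]{Hu}) and the fact that $Z$ is central, $U$ is a faithful completely reducible $G^*/\fit{G^*}$-module, and $G^*/P_0=U\rtimes H$ for a subgroup $H$ containing the image of $Z$. Thus Section~4 applies to $G^*/P_0$, and we adopt its notation.

We have $\rho\subseteq\pi\cup\{p\}$. If $p\in\pi$, or if $P$ is abelian, then $\rho\subseteq\pi$ (in the latter case by It\^o's Theorem), and Theorem~\ref{average}(b) gives the conclusion. So we can assume that $P$ is a non-abelian Sylow $p$-subgroup of $G^*$. In this case $P_0=\frat P$, and we need a degree divisible by at least $(|\pi|+1)/2$ primes. By Theorem~\ref{average}(c), we can assume that all the $V_j$ are semilinear, so that $f(q)\geq1/2$ for every $q\in\pi$.

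Suppose that $\lambda$ does not extend to $G^*$. Then, for some prime $r\neq p$, the $r$-part of $\lambda$ does not extend. For every $\chi\in\irr{G^*\mid\lambda}$, the determinant of $\chi$ extends $\lambda^{\chi(1)}$, so $r$ divides $\chi(1)$. Therefore $r\in\pi$ and $f(r)=1$, whence $f\geq(|\pi|+1)/2$.

If $\lambda$ extends to $G^*$, then the degrees in $\irr{G^*\mid\lambda}$ are those of $G^*/Z$, and Proposition~\ref{special} applied to this group completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Keep the notation of the previous proof, and take for each selection $\omega$ a character of degree $c\chi_\omega(1)$ in $B$. Let $\rho_0$ consist of $p$ and of the exceptional prime in Theorem~\ref{average}(a), if there is one. Every prime in $\rho(B)\setminus\rho_0$ divides $c$ or lies in $\pi$, so it divides at least half of the degrees in the list.

If two such primes are not adjacent in $\Delta(B)$, then the sets of positions in the list where they occur are disjoint, and hence complementary. Along an odd cycle avoiding $\rho_0$, one of these sets would equal its own complement, which is impossible.
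\end{proof}

We close by showing that the faithful module of Section~4 cannot be dispensed with.

\begin{example}\label{relative}
Let $m\geq2$, and let $r$ be a prime such that $r-1$ is divisible by $m$ distinct primes $p_1,\dots,p_m$. Let $E$ be the group of exponent $r$ and class $2$ generated by $x_1,y_1,\dots,x_m,y_m$ and central elements $u$, $z$, subject to $[x_j,y_j]=uz^{-j}$, with all other pairs of generators commuting. Let a cyclic group $C_j$ of order $p_j$ act faithfully on $\langle x_j\rangle$ and $\langle y_j\rangle$ by mutually inverse powers, fixing the other generators. Set $G=E\rtimes(C_1\times\cdots\times C_m)$, and let $\lambda$ be a faithful linear character of the central subgroup $\langle z\rangle$.

The kernel of a character $\theta\in\irr{E\mid\lambda}$ contains $uz^{-j}$ for at most one $j$, and $C_j$ fixes $\theta$ for all the other values of $j$. On the other hand, each $C_j$ moves some such $\theta$, because the image of $\langle x_j,y_j\rangle$ is an abelian direct factor of $E/\langle uz^{-j}\rangle$. Hence all of $p_1,\dots,p_m$ divide degrees in $\irr{G\mid\lambda}$, while none of these degrees has more than two prime divisors.
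\end{example}

\end{document}
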